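\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rdo}{\textsf{RDO}}
\newcommand{\mrg}{\textsf{MRG}}
\newcommand{\pg}{\textsf{Perturbed Greedy}}
\newcommand{\ranking}{\textsf{Ranking}}

\title{Short Proofs for Randomized Greedy Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang, Wu and Zhang (STOC 2020) showed that greedy matching with a random decision order and arbitrary preferences (\rdo) is $0.531$-approximate on general graphs. Their proof combines gain sharing, a compensation rule, a case analysis with three thresholds, and a linear program solved by computer.

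We prove the slightly better ratio $8/15>0.533$ by one counting lemma and an induction on the first vertex of the order. The same lemma gives a short proof of their edge-weighted theorem, with $0.506$ in place of $0.501$. We also prove their $0.639$ bound for bipartite graphs without a computer.
\end{abstract}

\section{Introduction}

In the \emph{oblivious matching} problem, an algorithm knows the vertices of a graph $G=(V,E)$ but not its edges. It probes the pairs of vertices in an order of its choice, and it must accept each edge that it finds between two free vertices. It is \emph{$r$-approximate} if, on every graph, the expected size of its output $M$ is at least $r$ times the size of a maximum matching $M^*$. Since $M$ is maximal, $r=1/2$ is automatic. The difficulty is to show that randomization gains a constant, particularly when $G$ has odd cycles.

\subsection{Prior Works}

A uniformly random order of the pairs gains nothing in the worst case~\cite{DF}. Aronson et al.~\cite{ADFS} obtained $1/2+1/400000$ for \textsf{Modified Randomized Greedy} (\mrg), in which the vertices act in random order and each picks a random free neighbor. Tang, Wu and Zhang~\cite{TWZ} found that the random order alone is enough. They studied the following two algorithms. In both, each vertex $v$ receives an independent uniform \emph{rank} $y_v\in[0,1]$.

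\paragraph{Random Decision Order (RDO).}
Every vertex has an arbitrary fixed preference order on its neighbors. At time $y_v$, if $v$ is free and has a free neighbor, it is matched to the free neighbor it likes best.

\paragraph{Perturbed Greedy.}
Here the pairs have known weights $w_{uv}\ge0$, and matchings are compared by weight. For a non-decreasing $g:[0,1]\to[0,1]$, the pairs are probed by decreasing $(1-g(\min\{y_u,y_v\}))w_{uv}$. An arbitrary fixed order on the pairs breaks ties.

\medskip
Table~\ref{tab} shows the ratios proved in~\cite{TWZ}. The two unweighted ratios are values of factor revealing LPs, and the weighted one follows from a long case analysis. In 2026, Derakhshan and Yu~\cite{DY} still list the two bounds for general graphs as the state of the art, and we know of no other proof of them. The closest short argument is due to Derakhshan et al.~\cite{DRSYa}. It gives $0.505$ for \ranking, where the random decision order is also every vertex's preference order.

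\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Algorithm & Graphs & Tang et al.~\cite{TWZ} & This paper\\ \hline
\rdo & general & $0.531$ (by computer) & $\mathbf{8/15}$ (Section~\ref{sec:gen})\\ \hline
\pg & weighted general & $0.5014$ & $\mathbf{0.506}$ (Section~\ref{sec:wt})\\ \hline
\rdo & bipartite & $0.639$ (by computer) & $\mathbf{0.639}$ (Section~\ref{sec:bip})\\ \hline
\end{tabular}
\caption{The three guarantees. All proofs in this paper can be checked by hand.}
\label{tab}
\end{table}

\subsection{Our Contributions}

Our main contribution is a short proof of the theorem for general graphs.

\begin{theorem}\label{th:gen}
For every graph and all preference orders, \rdo{} satisfies $\E|M|\ge\frac{8}{15}|M^*|$.
\end{theorem}

Averaging over random preference orders gives the following.

\begin{corollary}
The approximation ratio of \mrg{} is at least $8/15$.
\end{corollary}

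\paragraph{Extension to Edge Weights.}
The same counting lemma handles weights, and a function $g$ with two values suffices.

\begin{theorem}\label{th:wt}
Let $g(y)=0$ for $y<1/20$ and $g(y)=1/21$ otherwise. Then \pg{} is $0.506$-approximate on edge-weighted general graphs.
\end{theorem}

\paragraph{Bipartite Graphs.}
We also prove the remaining guarantee of~\cite{TWZ}. The simplification here is more modest. We keep their gain sharing rule and their two cases, and replace the LP by an explicit function.

\begin{theorem}\label{th:bip}
For every bipartite graph and all preference orders, \rdo{} satisfies $\E|M|\ge0.639\,|M^*|$.
\end{theorem}

The proofs are self-contained and use no result of~\cite{TWZ}.

\subsection{Our Techniques}

Suppose $v$ is unmatched, and let $v^*$ be its partner in $M^*$. If we move $v$ to the front of the order, it becomes matched. In a bipartite graph $v^*$ stays matched, but in a general graph it may not. Tang et al.\ pay for such failures through transfers of gain. We count them instead: \emph{in any greedy run, the move fails for at most $|M|$ vertices} (Lemma~\ref{lem:count}). When $|M|$ is close to $|M^*|/2$, about $2|M|$ endpoints of $M^*$ are unmatched, so roughly half of the moves must succeed.

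\paragraph{Unweighted General Graphs.}
After its first step, \rdo{} continues as \rdo{} on a smaller graph. We therefore use induction and only ever move a vertex to the very front. No time thresholds or integrals arise.

\paragraph{Weighted General Graphs.}
Our $g$ slightly boosts the edges at a sparse random set of vertices, and boosting $v$ plays the role of moving it to the front. We apply the counting lemma at each weight level and integrate.

\subsection{Other Related Works}

Several ingredients are borrowed. Lemma~\ref{lem:one} is a form of the standard alternating path property. Both it and the idea of moving an unmatched vertex come from analyses of \ranking~\cite{KVV,BM,CCWZ}. The recursive view of randomized greedy matching goes back to~\cite{DF,ADFS}, and integration over weight levels is familiar from online matching~\cite{FHTZ}.

The two steps in the proof of Lemma~\ref{lem:count} also have precedents. The first is related to the \emph{backups} of~\cite{TWZ,DRSYb} and to the use of independent sets in~\cite{DRSYa}. The second rests on the uniqueness of the \emph{victim} of Huang et al.~\cite{HKTWZZ}. Derakhshan and Yu~\cite{DY} combine backups and victims within gain sharing, and prove $0.560$ for \ranking{} and $0.539$ for its fully online variant. These ratios exceed $8/15$, but they need a common random preference order and do not cover \rdo{} or \mrg. To our knowledge, the counting lemma and its two applications are new.

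\section{Preliminaries}\label{sec:pre}

Fix a list $\sigma$ of the edges of $G$, with repetitions allowed. For $S\subseteq V$, the \emph{run on $S$} starts with the vertices of $S$ free, scans $\sigma$, and selects each edge whose endpoints are both free. Let $U(S)$ be the set of vertices of $S$ that it leaves unmatched. This is an independent set. Let $M$ be the output of the run on $V$, and write $U=U(V)$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$.

Both algorithms are runs of this kind. For \rdo, go through the vertices by increasing rank and list the edges at each vertex in its order of preference.

A failed probe has no effect on a run, which gives the following.

\begin{fact}[Deletion]\label{fact:del}
Deleting a vertex that a run leaves unmatched, or both endpoints of an edge that it selects, does not change its other selections.
\end{fact}

Call a list $\sigma'$ a \emph{$v$-variant} of $\sigma$ if the two lists coincide once all entries containing $v$ are removed. Applying Fact~\ref{fact:del} to $\sigma'$ gives a second fact.

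\begin{fact}\label{fact:var}
If the run of a $v$-variant of $\sigma$ on $V$ matches $v$ to $x$, then the set of vertices it leaves unmatched is $U(V-v-x)$.
\end{fact}

\begin{lemma}[One Discrepancy]\label{lem:one}
For $a\in S$, the sets $U(S)$ and $U(S-a)$ differ in exactly one vertex. If $G$ is bipartite, a neighbor of $a$ that is matched in the run on $S-a$ is matched no later in the run on $S$.
\end{lemma}

\begin{proof}
Perform the two runs side by side. Suppose their free sets are $F$ and $F+b$ in some order, with $b\notin F$, as they are at the start. The next probe has the same outcome in both runs unless it is an edge $(b,c)$ with $c\in F$. In that case the free sets become $F$ and $F-c$. So they always differ in exactly one vertex.

Whenever the extra free vertex changes, it moves along an edge and passes to the other run. Hence, in a bipartite graph, an extra free vertex of the run on $S$ always lies on the side of $a$. This gives the second claim.
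\end{proof}

\subsection{Safe Vertices}

Let $N$ be any matching of $G$. Write $V(N)$ for the set of its endpoints and $v^*$ for the partner of $v$ in $N$.

\begin{definition}[Safe, Unsafe]
A vertex $v\in U\cap V(N)$ is \emph{unsafe} if it has a neighbor $x\ne v^*$ such that $v^*\in U(V-v-x)$. The other vertices of $U\cap V(N)$ are \emph{safe}.
\end{definition}

By Fact~\ref{fact:var}, if $v$ is safe, then every $v$-variant that matches $v$ along an edge of $G$ also matches $v^*$.

\begin{lemma}[Counting]\label{lem:count}
At most $|M|$ vertices are unsafe.
\end{lemma}

\begin{proof}
For each unsafe $v$, fix a neighbor $x_v$ as in the definition. Both $v^*$ and $x_v$ are adjacent to $v\in U$, so they are among the $2|M|$ matched vertices. It suffices to show that all these vertices are distinct. The vertices $v^*$ are distinct, and $x_v\ne v^*$. Two checks remain.

\emph{We have $v^*\ne x_z$ for distinct unsafe $v,z$.} By Fact~\ref{fact:del}, $U(V-v)=U-v$. This set differs from $U(V-v-x_v)$ in exactly one vertex, which must be $v^*$. Hence $U-v+v^*$ is independent. So $v^*$ is not adjacent to $z$, whereas $x_z$ is.

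\emph{The vertex $x_v$ determines $v$.} The run on $V-x_v$ matches $v$. Otherwise, by Fact~\ref{fact:del}, the independent set $U(V-x_v)=U(V-v-x_v)+v$ would contain both $v$ and $v^*$. So $v$ is the unique vertex in which $U$ and $U(V-x_v)$ differ.
\end{proof}

Call an edge of $N$ \emph{full} if $M$ matches both of its endpoints, not necessarily to each other. Let $d$ be the number of full edges, $o$ the number of matched vertices outside $V(N)$, and $s$ the number of safe vertices.

\begin{corollary}\label{cor:count}
We have $2|M|=|N|+d+o$ and $|N|\le 3d+o+2s$.
\end{corollary}

\begin{proof}
Every edge of $N$ has a matched endpoint. This gives the identity, and also $|U\cap V(N)|=|N|-d$. By Lemma~\ref{lem:count}, $2s\ge2(|N|-d)-2|M|=|N|-3d-o$.
\end{proof}

\section{Unweighted General Graphs}\label{sec:gen}

Define the \emph{score} of $M$ against $N$ to be $\varphi(M,N)=3d+o$.

\begin{lemma}[Score]\label{lem:score}
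For every graph, all preference orders and every matching $N$, the output of \rdo{} satisfies $\E[\varphi(M,N)]\ge|N|/5$.
\end{lemma}

\begin{proof}
We use induction on $n=|V|$, the case $n=0$ being trivial. Isolated vertices can be deleted, so assume there are none. Put $k=|N|$ and $\Phi=\E[\varphi(M,N)]$. For $v\in V(N)$, let
\[
q_v=\Pr[\,v^*\text{ is matched}\mid v\text{ is first}\,].
\]
Moving $v$ to the front of a uniformly random order yields a uniformly random order among those that start with $v$. The new list is a $v$-variant of the old one, and it matches $v$. If $v$ was safe, it also matches $v^*$. Hence $q_v\ge\Pr[v\text{ is safe}]$, and Corollary~\ref{cor:count} gives
\begin{equation}\label{eq:q}
2\sum_{v\in V(N)}q_v\ \ge\ 2\,\E[s]\ \ge\ k-\Phi .
\end{equation}

Now condition on the first vertex being $v$, and let $x$ be its favorite neighbor. The rest $M'$ of the matching is the output of \rdo{} on $G'=G-v-x$, whose vertices are still in uniformly random order. Let $N'$ consist of the edges of $N$ inside $G'$. We compare $\varphi(M,N)$ with $\varphi(M',N')$.
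\begin{itemize}
\item Edges of $N'$, and vertices of $G'$ outside $V(N)$, contribute equally to the two scores.
\item An edge of $N\setminus N'$ has $v$ or $x$ as an endpoint. If it is full, it contributes $3$ to the first score and at most $1$, through an endpoint in $G'$, to the second. Otherwise it contributes to neither.
\item Each of $v,x$ that lies outside $V(N)$ contributes $1$ to the first score only.
\end{itemize}
We have $|N'|\ge k-2$, and $|N'|\ge k-1$ if $v\notin V(N)$. By induction,
\[
\E[\varphi(M,N)\mid v\text{ is first}]\ \ge\
\begin{cases}
(k-2)/5+2q_v, & v\in V(N),\\
(k-1)/5+1\ \ge\ k/5, & v\notin V(N).
\end{cases}
\]
Summing over the $n$ choices of $v$, of which $2k$ lie in $V(N)$, and using~\eqref{eq:q}, we get
\[
n\Phi\ \ge\ \frac{nk}{5}-\frac{4k}{5}+k-\Phi .
\]
That is, $(n+1)\Phi\ge(n+1)k/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
Take $N=M^*$. By Corollary~\ref{cor:count} and Lemma~\ref{lem:score},
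\[
2\,\E|M|=|M^*|+\E[d+o]\ \ge\ |M^*|+\tfrac13\,\E[\varphi(M,M^*)]\ \ge\ \tfrac{16}{15}|M^*|. \qedhere
\]
\end{proof}

\section{Weighted General Graphs}\label{sec:wt}

Call $v$ \emph{boosted} if $y_v<1/20$, and let $B$ be the set of boosted vertices. After rescaling, the algorithm of Theorem~\ref{th:wt} scans the edges by decreasing \emph{priority}. The priority of $(u,v)$ is $\frac{21}{20}w_{uv}$ if $u$ or $v$ is boosted, and $w_{uv}$ otherwise. The run is determined by $B$.

Fix a maximum weight matching $M^*$, of weight $\OPT$. Let $p(v)$ be the priority of the edge of $M$ at $v$, and let $w^*(v)$ be the weight of the edge of $M^*$ at $v$. Each is $0$ if there is no such edge. By the greedy rule, $\max\{p(u),p(v)\}$ is at least the priority of $(u,v)$ for every edge $(u,v)$. Splitting each $p(v)$ into its parts below and above $w^*(v)$ therefore gives
\begin{equation}\label{eq:split}
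\sum_{v\in V}p(v)=\OPT+X+Y,
\end{equation}
where
\[
X=\sum_{v\in V}\max\{p(v)-w^*(v),0\},\qquad
Y=\sum_{(u,v)\in M^*}\min\{p(u),p(v),w_{uv}\}.
\]

Call $(u,v)\in M^*$ \emph{high} if $\max\{p(u),p(v)\}\ge\frac{21}{20}w_{uv}$, and \emph{low} otherwise. The high edges have total weight at most $20X$, and a low edge has no boosted endpoint.

\paragraph{Levels.}
For $t>0$, let $G_t$ be the graph on $V$ formed by the edges of priority at least $t$, and let $\sigma_t$ be the corresponding prefix of the list. Its run matches exactly the vertices with $p(v)\ge t$. The set $N_t=\{(u,v)\in M^*:w_{uv}\ge t\}$ is a matching of $G_t$ that does not depend on $B$. The terms \emph{safe} and \emph{full at level $t$}, and the counts $d_t,o_t,s_t$, refer to $G_t$, $\sigma_t$ and $N_t$. Let $h_t$ be the number of high edges in $N_t$. Then
\begin{equation}\label{eq:levels}
\int_0^\infty |N_t|\,dt=\OPT,\quad
\int_0^\infty d_t\,dt=Y,\quad
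\int_0^\infty o_t\,dt=X,\quad
\int_0^\infty h_t\,dt\le20X .
\end{equation}

\begin{lemma}[Boosting]\label{lem:boost}
Suppose that, under $B$, the edge $(u,v)\in N_t$ is low and $v$ is safe at level $t$. Then, under $B+v$, the edge $(u,v)$ is full at level $t$.
\end{lemma}

\begin{proof}
Let $\sigma_t$, $G_t$ and $p$ refer to $B$. The level-$t$ list for $B+v$ is a $v$-variant of $\sigma_t$. Since $\sigma_t$ leaves $v$ unmatched, the new run makes the same selections as the old one until it matches $v$. The old run matches $u$ at priority $p(u)<\frac{21}{20}w_{uv}$, which comes after the new position of $(u,v)$. So the new run matches $v$ at the probe of $(u,v)$ or earlier.

Let $x$ be the new mate of $v$. All edges at $v$ are now scaled by the same factor, so $w_{vx}\ge w_{uv}\ge t$. Thus $(v,x)$ is an edge of $G_t$. As $v$ is safe, the new level-$t$ run matches $u$ too.
\end{proof}

\begin{lemma}[Surplus]\label{lem:surplus}
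$\E[X+Y]\ge\OPT/41$.
\end{lemma}

\begin{proof}
On sets not containing $v$, the map $B\mapsto B+v$ is injective and divides probabilities by $19$. For $(u,v)\in N_t$, Lemma~\ref{lem:boost} therefore gives
\begin{multline*}
\Pr[(u,v)\text{ is low and }v\text{ is safe at level }t]\\
\le\ 19\Pr[(u,v)\text{ is full at level }t,\ v\in B,\ u\notin B].
\end{multline*}
The event on the right is disjoint from the one with $u$ and $v$ exchanged. Also, a high edge has at most one safe endpoint. Summing over $V(N_t)$ gives $\E[s_t]\le\E[h_t+19d_t]$. By Corollary~\ref{cor:count},
\[
|N_t|\ \le\ \E[\,41d_t+o_t+2h_t\,].
\]
Integrating with~\eqref{eq:levels} yields $\OPT\le\E[41Y+X+40X]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wt}]
If an edge of $M$ has a boosted endpoint $v$, its priority exceeds its weight by $p(v)/21$. For the other edges the two are equal. Hence the weight $w(M)$ of $M$ satisfies, by~\eqref{eq:split},
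\[
2w(M)\ \ge\ \sum_{v\in V}p(v)-\frac2{21}\sum_{v\in B}p(v)
\ \ge\ \OPT+X+Y-\frac2{21}\Big(X+\sum_{v\in B}w^*(v)\Big).
\]
The last sum has expectation $\OPT/10$. By Lemma~\ref{lem:surplus},
\[
2\,\E[w(M)]\ \ge\ \Big(1+\frac{19}{21}\cdot\frac1{41}-\frac1{105}\Big)\OPT
=\Big(1+\frac{18}{1435}\Big)\OPT\ \ge\ 1.012\,\OPT. \qedhere
\]
\end{proof}

\section{Unweighted Bipartite Graphs}\label{sec:bip}

This section uses the gain sharing method of Devanur et al.~\cite{DJK}, with the sharing rule and the case distinction of~\cite{TWZ}. From now on, let
\[
g(y)=\min\{\tfrac12,\ 0.36+0.09y+0.3y^3\},\qquad I(y)=\int_0^y g(z)\,dz,
\]
and let $c\in(0.6,0.7)$ be the point at which the cubic reaches $1/2$.

\paragraph{Gain Sharing.}
When $u$ picks $v$ at time $y_u$, set $\alpha_u=g(y_u)$ and $\alpha_v=1-g(y_u)$. Unmatched vertices gain $0$. Since $g\le1/2$, every matched vertex $u$ has $\alpha_u\ge g(y_u)$. The gains add up to $|M|$, so it suffices to prove $\E[\alpha_u+\alpha_v]\ge0.639$ for each $(u,v)\in M^*$.

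\medskip
Fix such an edge and all ranks other than $y_u,y_v$. We ignore ties, which have probability zero. The \emph{reference run} is the run on $V-u-v$. The runs on $V$, $V-u$ and $V-v$ agree with it until they match $u$ or $v$.

Let $\tau_u$ be the first time at which no neighbor of $u$ is free in the reference run, and define $\tau_v$ likewise. Let $\theta$ be the first time at which a vertex $z$, free at its turn in the reference run, would pick $u$ or $v$ if they were available. Each of these times is $1$ if the event never occurs.

\begin{lemma}[Gains]\label{lem:gains}
The following hold, also with $u$ and $v$ exchanged.
\begin{enumerate}
\item[(a)] If $y_u<\tau_u$, then $\alpha_u\ge g(y_u)$.
\item[(b)] If $\theta<1$ and $z$ would pick $u$, then $\tau_u\ge\theta$, and $\alpha_u\ge1-g(\theta)$ whenever $y_u>\theta$.
\item[(c)] If $\tau_v<y_v<\min\{y_u,\theta\}$, then $\alpha_u+\alpha_v=1$.
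\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the run on $V-v$ matches $u$ by time $y_u$. In (b), the neighbor $z$ is free until time $\theta$ in the reference run, and the run on $V-v$ matches $u$ by time $\theta$. By Lemma~\ref{lem:one}, the run on $V$ matches $u$ no later, which gives both bounds. In (c), both vertices are free at time $y_v$, and $u$ is then the only free neighbor of $v$.
\end{proof}

\subsection{Symmetric Case: $\theta=1$}

Assume $\tau_v\le\tau_u$. The bounds from (a) integrate to $I(\tau_u)+I(\tau_v)$. By (c), we may replace them by a total of $1$ on the disjoint triangles $\{\tau_v<y_v<y_u\}$ and $\{\tau_u<y_u<y_v\}$. The replaced bound is at most $1/2$ on $\{\tau_v<y_v<y_u<\tau_u\}$ and is zero on the rest of the triangles. With $m=(\tau_u+\tau_v)/2$, convexity of $I$ gives
\begin{equation}\label{eq:sym}
\begin{split}
\E[\alpha_u+\alpha_v]&\ge I(\tau_u)+I(\tau_v)+\frac{(1-\tau_u)^2+(1-\tau_v)^2}{2}-\frac{(\tau_u-\tau_v)^2}{4}\\
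&\ge 2I(m)+(1-m)^2=:K(m).
\end{split}
\end{equation}

\subsection{Asymmetric Case: $\theta<1$}

Assume $z$ would pick $u$. Put $t=\min\{\theta,c\}$ and $\tau=\min\{\tau_v,t\}$. By (a) and (b), $\alpha_u\ge g(y_u)$ for $y_u<t$, and $\alpha_u\ge1-g(t)$ for $y_u>t$. When $\theta>c$, this uses $g=1-g=1/2$ on $[c,1]$. So for each fixed $y_v$, the mean of $\alpha_u$ is at least
\[
W(t):=I(t)+(1-t)(1-g(t)).
\]
If $y_v<\tau$, we also have $\alpha_v\ge g(y_v)$ by (a). If $\tau<y_v<t$, then (c) applies to all $y_u>y_v$, so the mean of $\alpha_u+\alpha_v$ is at least $I(y_v)+1-y_v$. Integrating over $y_v$,
\begin{equation}\label{eq:asym}
\E[\alpha_u+\alpha_v]\ \ge\ I(\tau)+(1-t+\tau)W(t)+\int_\tau^t\big(I(y)+1-y\big)\,dy=:L(t,\tau).
\end{equation}

\paragraph{Analysis of Approximation Ratio.}
Appendix~\ref{app} shows that $K(m)\ge0.639$ for $m\in[0,1]$ and that $L(t,\tau)\ge0.639$ for $0\le\tau\le t\le c$. This proves Theorem~\ref{th:bip}.

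\section{Conclusion and Open Questions}

Both guarantees for general graphs follow from one deterministic statement, Lemma~\ref{lem:count}. We chose the constants for convenience. The exact ratio of \rdo{} on general graphs remains open: it lies between $8/15$ and the upper bound $5/8$ of~\cite{TWZ}. It would also be interesting to reach $0.639$ on bipartite graphs by an induction like that of Section~\ref{sec:gen}.

\begin{thebibliography}{99}
\small

\bibitem{ADFS}
J.~Aronson, M.~Dyer, A.~Frieze and S.~Suen.
Randomized greedy matching II.
\emph{Random Structures \& Algorithms} 6(1), 1995.

\bibitem{BM}
B.~Birnbaum and C.~Mathieu.
On-line bipartite matching made simple.
\emph{SIGACT News} 39(1), 2008.

\bibitem{CCWZ}
T.-H.~H. Chan, F.~Chen, X.~Wu and Z.~Zhao.
Ranking on arbitrary graphs: rematch via continuous LP with monotone and boundary condition constraints.
\emph{SODA} 2014.

\bibitem{DRSYa}
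M.~Derakhshan, M.~Roghani, M.~Saneian and T.~Yu.
A simple analysis of Ranking in general graphs.
arXiv:2511.08801, 2025.

\bibitem{DRSYb}
M.~Derakhshan, M.~Roghani, M.~Saneian and T.~Yu.
Improved approximation for Ranking on general graphs.
\emph{SODA} 2026. arXiv:2511.06504.

\bibitem{DY}
M.~Derakhshan and T.~Yu.
A unified framework for analysis of randomized greedy matching algorithms.
arXiv:2604.00331, 2026.

\bibitem{DJK}
N.~R. Devanur, K.~Jain and R.~D. Kleinberg.
Randomized primal-dual analysis of RANKING for online bipartite matching.
\emph{SODA} 2013.

\bibitem{DF}
M.~Dyer and A.~Frieze.
Randomized greedy matching.
\emph{Random Structures \& Algorithms} 2(1), 1991.

\bibitem{FHTZ}
M.~Fahrbach, Z.~Huang, R.~Tao and M.~Zadimoghaddam.
Edge-weighted online bipartite matching.
\emph{FOCS} 2020.

\bibitem{HKTWZZ}
Z.~Huang, N.~Kang, Z.~G. Tang, X.~Wu, Y.~Zhang and X.~Zhu.
Fully online matching.
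\emph{Journal of the ACM} 67(3), 2020.

\bibitem{KVV}
R.~M. Karp, U.~V. Vazirani and V.~V. Vazirani.
An optimal algorithm for on-line bipartite matching.
\emph{STOC} 1990.

\bibitem{TWZ}
Z.~G. Tang, X.~Wu and Y.~Zhang.
Towards a better understanding of randomized greedy matching.
\emph{STOC} 2020. arXiv:1907.05135.

\end{thebibliography}

\appendix

\section{Missing Calculations from Section~\ref{sec:bip}}\label{app}

On $[0,c]$ we have $I(y)=0.36y+0.045y^2+0.075y^4$.

\paragraph{The Bound~\eqref{eq:sym}.}
Direct evaluation gives $K(0.54)>0.6393$ and $|K'(0.54)|<0.01$. Since $K(m)-m^2$ is convex,
\[
K(m)\ \ge\ 0.6393-0.01\,|m-0.54|+(m-0.54)^2\ \ge\ 0.6393-0.000025\ >\ 0.639 .
\]

\paragraph{The Bound~\eqref{eq:asym}.}
Let $Z=0.64-W(t)$. Then $Z\ge0$, because both $g$ and $1-g$ are at most $0.64$. We have $\partial_\tau L(t,0)=g(0)+W(t)-1=-Z$, and for $\tau\le c$,
\[
\partial_\tau^2L=1-g(\tau)+g'(\tau)\ \ge\ 0.73-0.09\tau+0.6\tau^2\ \ge\ 0.725 .
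\]
Hence $L(t,\tau)\ge L(t,0)-Z\tau+0.725\,\tau^2/2\ge L(t,0)-Z^2/1.45$. Expanding,
\begin{align*}
L(t,0)&=0.64-0.01t+0.185t^2-0.42t^3+0.675t^4-0.36t^5,\\
Z&=0.37t-0.075t^2-0.375t^2(t-0.4)^2 .
\end{align*}
It follows that $Z^2/1.45\le(0.37t-0.075t^2)^2/1.45\le0.095t^2-0.038t^3+0.004t^4$. Therefore
\begin{align*}
1000\,\big(L(t,\tau)-0.639\big)&\ge1-10t+90t^2-382t^3+671t^4-360t^5\\
&=(1-5t+4t^2)^2+t^2\Big[\big(t-\tfrac38\big)^2(385-360t)+\frac{183-168t}{64}\Big].
\end{align*}
Every term in the last line is non-negative for $t\in[0,1]$.

\end{document}
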